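\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={16cm,22cm},centering]{geometry}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\es}{\varnothing}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\dn}{\downarrow}
\newcommand{\ndn}{\not\downarrow}
\newcommand{\np}{\not\perp}
\newcommand{\tv}{\subset_t}
\newcommand{\bd}{\partial}
\newcommand{\Sii}{{\Sigma_1^1}}
\newcommand{\Dii}{{\Delta_1^1}}
\newcommand{\ISO}{\operatorname{ISO}}
\newcommand{\Borel}{\operatorname{Borel}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\PlOne}{\textbf{I}}
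\newcommand{\PlTwo}{\textbf{II}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\pfclaim}[1]{\smallskip\noindent\textbf{Proof of Claim #1.}}
\newcommand{\eclaim}[1]{\hspace*{\fill}$\square_{\text{Claim #1}}$\medskip}

\swapnumbers
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Ex}[Thm]{Examples}

\title{On the Theories whose Isomorphism Relation is Provably $\Sii$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete countable first-order theories whose isomorphism
relation on models of size $\k$ is $\Sii$-complete in ZFC. The dividing line is
obtained from Shelah's by weakening superstability, and it splits the stable
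unsuperstable theories in two. On one side every $\Sii$ equivalence relation is
Borel reducible to isomorphism. On the other side the models are prime over
independent trees, isomorphism is $\Borel^*$, and it can be forced not to be
$\Sii$-complete.
\end{abstract}

Key words: generalized Baire space, Borel reducibility, stability theory, main gap.

\medskip
2020 MSC: 03C45, 03C55, 03E15.

\section*{Introduction}

Fix an uncountable cardinal $\k$ with $\k^{<\k}=\k$. For a complete countable
first-order theory $T$, isomorphism of models with domain $\k$ is a $\Sii$
equivalence relation $\ISO(\k,T)$ on a Borel subset of $2^\k$. Friedman,
Hyttinen and Kulikov \cite{FHK} began to compare the place of this relation
under Borel reducibility with the place of $T$ in Shelah's classification
\cite{Sh}. Two results concern the top of this order. Recall that $T$ is
\emph{classifiable} if it is superstable with NDOP and NOTOP.

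\begin{Thm*}[\cite{HKM}]
Assume $V=L$ and $\k=\l^+$ with $\l$ regular and uncountable. Then $\ISO(\k,T)$
is $\Dii$ if $T$ is classifiable, and $\Sii$-complete otherwise.
\end{Thm*}

\begin{Thm*}[\cite{HK1}]
Assume $V=L$ and let $\k$ be as above. For the stable theory $T_{\o+\o}$ of
$\o+\o$ refining equivalence relations, $\ISO(\k,T_{\o+\o})$ is
$\Sii$-complete, but ceases to be so in a cardinal preserving forcing extension.
\end{Thm*}

The first dichotomy can also be forced \cite{FMR,Mo}, and under suitable
cardinal arithmetic the classifiable theories lie strictly below all others
\cite{Mo}. The second theorem shows, however, that completeness may be a
property of the universe rather than of the theory. Completeness in ZFC was
proved in \cite{HKM} for dense linear orders when $\k$ is weakly compact. It was
left open there whether a complete isomorphism relation always exists.

We identify the theories for which completeness is provable. In
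Definition~\ref{def:wc} we call a stable theory \emph{weakly classifiable} if it
satisfies forms of NDOP and NOTOP and has no infinite forking chain in which
every step is caused by an element independent over one fixed model.

\begin{Main}
Let $T$ be a complete countable theory and $\k^{<\k}=\k>\o$.
\begin{enumerate}
\item Suppose $\mu^\o<\k$ for all $\mu<\k$. If $T$ is not weakly classifiable,
then $\ISO(\k,T)$ is $\Sii$-complete.
\item Suppose $\k=\l^+$ and $\l^{<\l}=\l>\o$. If $T$ is weakly classifiable,
then $\ISO(\k,T)$ is $\Borel^*$. If also $2^\k=\k^+$, one can force that no
weakly classifiable theory has a $\Sii$-complete isomorphism relation.
\end{enumerate}
\end{Main}

So, at the cardinals in (2), there are three kinds of theories. The classifiable
ones are never complete. For the other weakly classifiable ones, such as
$T_{\o+\o}$, completeness is independent of ZFC. All remaining theories are
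complete in ZFC. They include many stable unsuperstable theories, for example
those of free groups and of all unsuperstable modules.

The main work is in the stable unsuperstable case. The closest earlier results
are the trichotomy of Laskowski and Shelah \cite{LS} for such theories, and the
study of NOTOP for superstable theories in \cite[Ch.~XII]{Sh} and \cite{LU}. We
also borrow several ideas. Shelah and V\"ais\"anen \cite{SV} coded $\Sii$
equivalence relations by systems of groups. The ultrafilter argument in
Lemma~\ref{lem:ladder} goes back to \cite{BMR}. Lemma~\ref{lem:three} replaces
the three-model lemma of \cite{BS}, which depends on superstability. The
induction on cardinality in Theorem~\ref{thm:prime} is Shelah's, and
Theorem~\ref{thm:game} extends a result on trees from \cite{HT}.

\section{Weakly Classifiable Theories}

Borel sets, Borel reducibility and the classes $\Sii$, $\Dii$ and $\Borel^*$ are
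as in \cite{HK1}. A set is $\Borel^*$ if membership in it is decided by a game
on a closed tree of size at most $\k$ with no branch of length $\k$, with Borel
conditions at the leaves. This class is closed under Borel preimages. A $\Sii$
equivalence relation is \emph{$\Sii$-complete} if all $\Sii$ equivalence
relations are Borel reducible to it.

When $T$ is stable we work in $\mathfrak C^{\rm eq}$. Finite tuples are treated
as elements, $AB$ means $A\cup B$, and $A\dn_CB$ denotes non-forking. We use
\cite{Sh,Pi} for the forking calculus.

\begin{Def}
A \emph{pair with base $M_0$} consists of models $A,B$ containing the model
$M_0$ such that $A\dn_{M_0}B$. A type $p\in S(C)$ is \emph{l-isolated} if for
every formula $\d(x,y)$ some formula in $p$ implies the $\d$-part of $p$. The
terms \emph{l-atomic} and \emph{l-constructible} are derived from this in the
usual way. For $C\subset D$ we write $C\tv D$ if every formula over $C$ that is
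satisfied by a tuple from $D$ is satisfied by a tuple from $C$.
\end{Def}

\begin{Def}\label{def:wc}
A \emph{free forking chain} over a model $N$ consists of sets
$N\subset B_0\subset B_1\subset\cdots$, elements $d_n\in B_{n+1}$ and an
element $c$ such that
$$d_n\dn_NB_n\quad\text{and}\quad c\ndn_{B_n}d_n\qquad\text{for all }n<\o.$$
A theory is \emph{weakly classifiable} if it is stable and:
\begin{itemize}
\item[(W1)] there is no free forking chain;
\item[(W2)] for no pair $(A,B)$ is there an infinite set that is indiscernible
and l-atomic over $AB$;
\item[(W3)] for every pair $(A,B)$, each l-isolated type over $AB$ is isolated.
\end{itemize}
\end{Def}

Superstable theories satisfy (W1), which is a variant of the strong$^2$
dependence of \cite{Sh2}. Condition (W2) is a form of NDOP
\cite[X.2.2]{Sh}. For superstable theories with NDOP, (W3) is equivalent to NOTOP
\cite{BHHL,LU}. We use only the formulations above. A failure of any of them is
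witnessed by countable models, so it is unaffected by $<\!\k$-closed forcing.

The Main Theorem is made up of the following results.
\begin{itemize}
\item ($\mu^\o<\k$ for $\mu<\k$) $\ISO(\k,T)$ is $\Sii$-complete if $T$ is
unstable, or is stable and fails (W1), (W2) or (W3)
(Theorems \ref{thm:unstable}, \ref{thm:W1}, \ref{thm:W2} and \ref{thm:W3}).
\item A weakly classifiable theory has constructible models over all pairs
(Theorem~\ref{thm:prime}).
\item ($\k=\l^+$, $\l^{<\l}=\l>\o$) Its models of size $\k$ are constructible
over independent trees, and its isomorphism relation is $\Borel^*$
(Theorems \ref{thm:dec} and \ref{thm:game}).
\item (also $2^\k=\k^+$) $T$ fails to be weakly classifiable exactly when
completeness holds in all $<\!\k$-closed $\k^+$-c.c.\ extensions
(Corollary~\ref{cor:main}).
\end{itemize}

\begin{Ex}
(a) $T_{\o+\o}$ is weakly classifiable. The union of a pair is a model, which
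gives (W2) and (W3). Suppose a real element $c$ forks with $d$ over $B\supset N$
and $d\dn_NB$. Then the first class of $c$ that is not in $N$ lies in
$\acl(Bd)\setminus\acl(B)$. This happens at most once along a chain, and forking
is trivial, so (W1) holds.

(b) Suppose a stable theory has definable groups $G_0>G_1>\cdots$, each of
infinite index in the previous one. Over a model $N$ containing the parameters,
take independent $d_n\in G_n$ with $d_nG_{n+1}$ non-algebraic. Any
$c\in\bigcap_nd_0\cdots d_nG_{n+1}$ gives a free forking chain. This covers all
unsuperstable theories of modules and the separably closed imperfect fields.

(c) A type of infinite weight gives a free forking chain. This covers the
non-abelian free groups \cite{Se,Pi2}.
\end{Ex}

We need the following standard facts about countable stable theories.

\begin{Fact}[{\cite[Ch.~IV]{Sh}}]\label{f:l}
(a) The l-isolated types over any set $A$ form a dense $G_\d$ set, and there is
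an l-constructible model over $A$ of size $|A|+\o$. An l-constructible set is
l-atomic. If $C$ is l-atomic over $A$ and $D$ is l-atomic over $AC$, then $CD$
is l-atomic over $A$. Constructible models are atomic and prime.

(b) Let $A\tv B$ and let $C$ be l-atomic over $A$. Then
$\tp(C/A)\vdash\tp(C/B)$, $C\dn_AB$ and $AC\tv BC$. Formulas that isolate or
l-isolate a type over $A$ do the same over $B$. Hence constructions and
l-constructions over $A$ remain such over $B$.

(c) (\emph{Domination}) If $N\subset A$ is a model and $D\dn_NA$, then
$A\tv AD$. Hence $D\dn_NAC$ for every $C$ that is l-atomic over $A$.
\end{Fact}

\begin{Fact}[{\cite[Ch.~V, X.1]{Sh}}]\label{f:o}
Let $N$ be a model, and let $p,q$ be stationary types with $p$ over $B\supset N$.

(a) If $p\perp N$ and $B\dn_NC$, then $p\perp C$.

(b) If $p\np N$ and $p'$ is an $N$-conjugate of $p$ whose domain is independent
from $B$ over $N$, then $p\np p'$.

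(c) If $\stp(C/B)$ and $\stp(D/BC)$ are orthogonal to $q$, so is $\stp(CD/B)$.
Realizations of pairwise orthogonal types over $N$ are independent.

(d) (\cite{Hy}, \cite[1.4.3.10]{Pi}) Suppose that no element forks with every
member of an infinite independent family, as is the case under (W1). Then every
non-algebraic stationary type is non-orthogonal to a type of weight one. If $r$
has weight one and $p\np r\np q$, then $p\np q$.
\end{Fact}

Let $\mathcal I$ be a family of finite sets closed under subsets, and let
$(M_s)_{s\in\mathcal I}$ be models increasing with $s$. Put
$\bd_s=\bigcup_{t\subsetneq s}M_t$ and $M[\mathcal J]=\bigcup_{s\in\mathcal J}M_s$.
The family is a \emph{stable system} if
$M_s\dn_{\bd_s}\bigcup_{s\not\subset t}M_t$ for all $s\in\mathcal I$.

\begin{Fact}[{\cite[XII.2.3--2.5]{Sh}}]\label{f:s}
(a) The family is a stable system as soon as, in some well-ordering of
$\mathcal I$ extending inclusion, each $M_s$ is independent over $\bd_s$ from
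the earlier models.

(b) In a stable system,
$M[\mathcal J]\dn_{M[\mathcal J\cap\mathcal J']}M[\mathcal J']$ for downward
closed $\mathcal J,\mathcal J'\subset\mathcal I$. Also
$\bd_s\tv\bigcup_{s\not\subset t}M_t$ whenever all proper subsets of $s$ are in
$\mathcal I$.

(c) Consequently, by Fact~\ref{f:l}(b), if $\mathcal J$ is downward closed and
each $M_s$ with $s\notin\mathcal J$ is l-atomic (l-constructible) over $\bd_s$,
then $M[\mathcal I]$ is l-atomic (l-constructible) over $M[\mathcal J]$.
\end{Fact}

\section{$\Sii$-complete Isomorphism Relations in ZFC}

In this section $\mu^\o<\k$ for all $\mu<\k$. In particular $2^\o<\k$, and the
$\Delta$-system lemma holds for $\k$ many countable sets. Fix a $\Sii$
equivalence relation $E$. We may assume that its domain is $\k^\k$ and that it
is the projection of a closed set $C\subset(\k^\k)^3$.

\begin{Def}
For $\a<\k$ let $X_\a$ be the free abelian group on
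$\{(x\rest\a,y\rest\a,w\rest\a)\mid(x,y,w)\in C\}$, with a fixed
translation-invariant linear order. The restriction homomorphisms make the
disjoint union $X$ of these groups a tree of size and height $\k$. Its elements
are called \emph{nodes}, and $0_\a$ is the zero of $X_\a$. Let $\pi$ be the
homomorphism from $X_\a$ to the free abelian group on $\k^\a$ given by
$\pi(p,q,r)=q-p$. A node $t\in X_\a$ has \emph{$x$-label} $z\in\k^\a$ if
$\pi(t)=z-x\rest\a$. Its predecessors are then labelled by the restrictions of
$z$. Note that $0_\a$ has $x$-label $x\rest\a$.

Fix disjoint stationary sets $S_p$, $p\in\k^{<\k}$, of ordinals of cofinality
$\o$ above the length of $p$. An \emph{$x$-ladder} is a chain of type $\o$ in $X$ whose
levels converge to some $\d\in S_p$ and which lies above a node with $x$-label
$p$. An infinite subset of an $x$-ladder is an $x$-ladder. A set is
\emph{$x$-small} if it is a finite union of $x$-ladders and singletons.
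\end{Def}

\begin{Lemma}\label{lem:tree}
(a) If $xEy$, some automorphism of the tree $X$ preserves the order of each
level and maps the $x$-ladders onto the $y$-ladders.

(b) If $\neg\,xEy$ and $b$ is a downward closed chain in $X$, then for all large
$\g$ no node of $b$ has $y$-label $x\rest\g$.
\end{Lemma}
\begin{proof}
(a) Take $(x,y,w)\in C$ and translate $X_\a$ by
$-(x\rest\a,y\rest\a,w\rest\a)$. This turns $x$-labels into $y$-labels.

(b) Otherwise $b=(g_\a)_{\a<\k}$ with $\pi(g_\a)=x\rest\a-y\rest\a$. The finite
size of the support of $g_\a$ is non-decreasing, hence eventually constant. As
$C$ is closed, the $g_\a$ are the restrictions of one finite sum
$\sum_in_i(x_i,y_i,w_i)$ of elements of $C$. Thus $\sum_in_i(y_i-x_i)=x-y$.
Summing the coefficients over the $E$-class of $x$ gives $0$ on the left, so
$xEy$.
\end{proof}

In each case below we define submodels $M_x$ of size $\k$ of one fixed model of
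size $\k$, in such a way that $\{x\mid a\in M_x\}$ is Borel for every $a$.
Enumerating $M_x$ along a fixed well-ordering of type $\k$ then gives a Borel
map. The constructions commute with the automorphisms of
Lemma~\ref{lem:tree}(a), so $xEy$ implies $M_x\cong M_y$. It remains each time
to derive a contradiction from an isomorphism $F\colon M_x\to M_y$ with
$\neg\,xEy$.

\begin{Lemma}\label{lem:ladder}
Suppose $\neg\,xEy$. Let $W\subset\k$ be unbounded, $h\colon\k\to\k$ and
$R\subset X$. Let $U_{\a,n}$, for $\a\in W$ and $n<\o$, be $y$-small sets such
that each node outside $R$ lies in $\bigcup_nU_{\a,n}$ for at most one $\a$. Then
there are $\a_n\in W$ with $\a_{n+1}>\a_n,h(\a_n)$ such that
$\{0_{\a_n}\mid n<\o\}$ is an $x$-ladder and every $y$-ladder meets only
finitely many of the sets $U_{\a_n,n}\setminus R$.
\end{Lemma}
\begin{proof}
Let $V_{\a,n}$ be the finite set of minimal nodes of $U_{\a,n}\setminus R$.
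Shrinking $W$, assume $V_{\a,n}=\{s_{\a,n}^j\mid j<k_n\}$ with $k_n$ independent
of $\a$. Let $D$ be a uniform ultrafilter on $W$. Let $b_{n,j}$ be the chain of
nodes that lie below $s^j_{\a,n}$ for $D$-most $\a$. By Lemma~\ref{lem:tree}(b)
there is $p=x\rest\g$ such that no node of any $b_{n,j}$ has $y$-label $p$.

Take an elementary submodel $H$ of a large $H(\chi)$ containing all these
objects, with $H\cap\k=\d\in S_p$. Let $\g<\d_0<\d_1<\cdots$ converge to $\d$.
Choose $\a_n\in W\cap H$ recursively, above $\d_n$, $\a_{n-1}$ and $h(\a_{n-1})$,
so that:
\begin{enumerate}
\item no node of $V_{\a_n,n}$ is below or equal to a node of $V_{\a_m,m}$,
$m<n$;
\item no node of $V_{\a_n,n}$ of level less than $\d_n$ lies on any $b_{m,j}$;
\item a node of $V_{\a_m,m}$, $m<n$, is below a node of $V_{\a_n,n}$ only if it
lies on some $b_{n,j}$.
\end{enumerate}
Each condition holds for $D$-most $\a_n$ and has parameters in $H$, so the
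choice is possible. The nodes $0_{\a_n}$ form an $x$-ladder.

Suppose a $y$-ladder $\ell$ contains a node $t_n\in U_{\a_n,n}\setminus R$ for
infinitely many $n$. Pick $s_n\in V_{\a_n,n}$ with $s_n\le t_n$. The $s_n$ are
comparable. By (1) and (3) each lies on some $b_{m,j}$, so by (2) its level is
at least $\d_n$. Since $U_{\a_n,n}\subset H$, the level of $t_n$ is less than
$\d$. So the levels of $\ell$ converge to $\d\in S_p$, and the predecessor of
$s_n$ at level $\g$ has $y$-label $p$. This contradicts the choice of $p$.
\end{proof}

\begin{Thm}\label{thm:unstable}
If $T$ is unstable, then $\ISO(\k,T)$ is $\Sii$-complete.
\end{Thm}
\begin{proof}
Take Ehrenfeucht--Mostowski models $\EM(J)$ in a countable Skolem language, with
skeleton $(a_s)_{s\in J}$ and a formula $\f$ such that $\f(a_s,a_t)$ holds if
and only if $s<t$.

Order $X$ lexicographically, each node preceding its extensions. For each chain
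$\ell$ of type $\o$, insert a decreasing sequence $(r^\ell_i)_{i<\o_1}$ directly
above $\ell$, using the same sequence for chains with the same downward closure.
Then, in $\o_2$ stages, put a new point into every cut whose cofinalities on
both sides are at most $\o_1$. Call the result $J$. Let $I_t$ be the convex hull
in $J$ of the nodes extending $t$. No point is ever put into a cut of cofinality
$\k$, so each point lies in fewer than $\k$ of the sets $I_t$.

Obtain $J_x$ by deleting, for every $x$-ladder $\ell$, all points between $\ell$
and the $r_i^\ell$. Call the resulting cuts \emph{marked}. They have
cofinalities $(\o,\o_1)$, and every other cut of $J_x$ has cofinality at least
$\o_2$ on one side. Let $M_x=\EM(J_x)$, and suppose $F\colon M_x\cong M_y$ and
$\neg\,xEy$.

On an unbounded $W\subset\k$ we have $F(a_{0_\a})=\tau(\bar s_\a)$ for a fixed
term $\tau$. Shrink $W$ so that each coordinate $(s^j_\a)_{\a\in W}$ is
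constant, strictly monotone, or \emph{wild}, meaning that it is neither on any
unbounded subset. For a wild coordinate and an unbounded $W'\subset W$, some
point has $\k$ many $s_\a^j$, $\a\in W'$, on each side. For an increasing
coordinate let $b_j$ be the chain of nodes $t$ with $s^j_\a\in I_t$ for all
large $\a$. Choose $p=x\rest\g$ such that no node of any $b_j$ has $y$-label
$p$. Take an elementary submodel $H$ containing these objects, with
$H\cap\k=\d\in S_p$.

\claim{1} For an increasing coordinate, $(s^j_\a)_{\a\in W\cap\d}$ does not
converge to a marked cut.

\pfclaim{1} Suppose it converges to the cut of the $y$-ladder $\ell$. Each
$t\in\ell$ has $s^j_\a\in I_t$ for all large $\a<\d$. So $t\in H$, and
$t\in b_j$ by elementarity. By the choice of $p$, the levels of $\ell$ converge
to an ordinal below $\d$. The cut is then definable in $H$ from $b_j$ and this
ordinal. By elementarity the whole increasing $\k$-sequence converges to it,
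although it has cofinality $\o$. \eclaim{1}

Let $r_i=r_i^\ell$, where $\ell$ is an $x$-ladder cofinal in
$\{0_\a\mid\a<\d\}$. For uncountably many $i$ we have
$F(a_{r_i})=\tau'(\bar u_i)$ with a fixed $\tau'$. Fix a uniform ultrafilter on
the set of these $i$. The ultrafilter limits of the coordinates of $\bar u_i$
are finitely many cuts $K_1,\dots,K_m$. By splitting finitely many times inside
$H$, find an unbounded $W'\subset W$ in $H$ on which no wild coordinate
approaches a marked $K_l$ from the left. Choose an increasing sequence of
$\a_n\in W'$ converging to $\d$. By Ramsey's theorem assume that
$(\bar s_{\a_n})_n$ is order indiscernible.

Each non-constant coordinate of this sequence converges to a cut. Either the
far side of the cut has cofinality at least $\o_2$, or the cut is marked and
differs from all $K_l$. So there is a set $\Theta$ in the ultrafilter such that
the far side of each of these cuts begins with an infinite interval avoiding all
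$\bar s_{\a_n}$ and all $\bar u_i$, $i\in\Theta$. Using these intervals, pick a
tuple $\bar s$ whose order type over any finitely many of these points is that
of $\bar s_{\a_n}$ for large $n$. Then $c=F^{-1}(\tau(\bar s))$ satisfies
$\neg\f(c,a_{0_{\a_n}})$ for all $n$ and $\f(c,a_{r_i})$ for all $i\in\Theta$.
But for large $n$ and $i$ the finite support of $c$ misses the interval
$[0_{\a_n},r_i]$ of $J_x$. This contradicts indiscernibility.
\end{proof}

For the rest of the section $T$ is stable. By a \emph{graph} we mean a linearly
ordered bipartite graph, with left and right vertices.

\begin{Lemma}\label{lem:functor}
Let $(A,B)$ be a countable pair with base $M_0$, and let $P^0,P^1\supset AB$ be
models of size at most $\o_1$, l-atomic over $AB$. Every graph $G$ has a stable
system $(M_u)$, indexed by its finite subsets, such that:
\begin{itemize}
\item $M_\es=M_0$, $M_{\{t\}}$ is a copy $A_t$ of $A$ for left $t$, and
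$M_{\{v\}}$ is a copy $B_v$ of $B$ for right $v$;
\item $M_{\{t,v\}}$ is a copy of $P^1$ over $A_tB_v$ if $tv$ is an edge, and of
$P^0$ otherwise;
\item every other $M_u$ is l-constructible over $\bd_u$ and has size $|\bd_u|$.
\end{itemize}
Put $M(U)=\bigcup_{u\subset U}M_u$. Then $M(U)\dn_{M(U\cap V)}M(V)$, and
isomorphisms $U\to U'$ of graphs functorially induce isomorphisms
$M(U)\to M(U')$.
\end{Lemma}
\begin{proof}
Finite graphs are rigid. By induction on $|u|$, choose the type of an enumerated
$M_u$ over $\bd_u$ once for each isomorphism type of $u$. In $G$, realize these
types in order of size, taking the $A_t$ and $B_v$ independent over $M_0$. For
$|u|\ge2$, Facts \ref{f:s}(b) and \ref{f:l}(b) show that the chosen type has a
unique extension to the earlier models, and that it does not fork. So the system
is stable, and its type is determined by $G$.
\end{proof}

\begin{Thm}\label{thm:W1}
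If (W1) fails, then $\ISO(\k,T)$ is $\Sii$-complete.
\end{Thm}
\begin{proof}
Given a free forking chain, choose formulas $\chi_n(z,d_n,e_n)$ true of $c$ that
fork over $B_n$, with $e_n\in B_n$. Take a countable model $M_0\subset N$ over
which $(d_n,e_n)_n$ is independent from $N$. Put
$C_n=M_0\cup\{d_k,e_k\mid k<n\}\cup\{e_n\}$. Then $d_n\dn_{M_0}C_n$, and $\chi_n$
forks over $C_n$. Let $A$ be a countable model containing $M_0$ and all $d_n$.

Order $X$ first by levels and then within each level, and view it as a graph
with only left vertices. Apply Lemma~\ref{lem:functor}, and let $d_{t,n}$ be the
copy of $d_n$ in $A_t$. For $Y\subset X$ let $N(Y)$ be the ultrapower of $M(Y)$
by a fixed non-principal ultrafilter on $\o$. These are $\o_1$-saturated
submodels of $N(X)$. Finite satisfiability passes to ultrapowers, so
$N(Y)\dn_{N(Y\cap Y')}N(Y')$, and $A_t\dn_{M_0}N(Y)$ for $t\notin Y$. Let
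$$M_x=\bigcup\{N(Y)\mid Y\text{ is $x$-small}\}.$$

Suppose $F\colon M_x\cong M_y$ and $\neg\,xEy$. Choose $y$-small sets $U_{\a,n}$
with $F(d_{0_\a,n})\in N(U_{\a,n})$. On an unbounded $W$ the sets
$\bigcup_nU_{\a,n}$ form a $\Delta$-system. Let $R$ be a countable set
containing the root, with $F(M_0)\subset N(R)$. The $A_t$ are independent over
$M_0$ and $|N(R)|<\k$, so we may assume
\begin{equation}\label{eq:1}
F(A_{0_\a})\dn_{F(M_0)}N(R)\qquad\text{for }\a\in W.
\end{equation}
Choose $Z_\a\subset X$ of size less than $\k$ with $F(N(u))\subset N(Z_\a)$ for
all finite $u\subset\{0_\b\mid\b\le\a\}$. Choose $h(\a)$ so that
$U_{\b,n}\cap Z_\a\subset R$ for all $n$ and all $\b\in W$ above $h(\a)$. Let
$(\a_n)$ be given by Lemma~\ref{lem:ladder}, and put $t_n=0_{\a_n}$ and
$d_n'=d_{t_n,n}$.

By saturation and stationarity we can recursively choose
$e'_n\in N(\{t_k\mid k<n\})$ so that $(d'_n,e_n')_n$ has the same type over
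$M_0$ as $(d_n,e_n)_n$. Let $C_n'$ correspond to $C_n$. Some
$c'\in N(\{t_n\mid n<\o\})\subset M_x$ satisfies every $\chi_n(z,d'_n,e'_n)$, so
$c'\ndn_{C'_n}d_n'$ for all $n$. Now $F(c')\in N(Y)$ for a $y$-small $Y$. For
large $n$ we have $U_{\a_n,n}\cap(Y\cup Z_{\a_{n-1}})\subset R$, and therefore
$F(d'_n)\dn_{N(R)}F(c'C'_n)$. With \eqref{eq:1} this gives
$d'_n\dn_{M_0}c'C'_n$, a contradiction.
\end{proof}

The other two cases share the following lemma.

\begin{Lemma}\label{lem:graph}
In Lemma~\ref{lem:functor}, let $I\subset P^1$ be a single element, or a set of
size $\o_1$ indiscernible over $AB$. Suppose that for every graph $G$ and every
non-edge $tv$, the copy of $\tp(I/AB)$ over $A_tB_v$ is omitted in $M(G)$. Then
$\ISO(\k,T)$ is $\Sii$-complete.
\end{Lemma}
\begin{proof}
Let $\Omega=I$ in the first case. In the second let $\Omega$ be the canonical
base of the average type of $I$. Then $\Omega\subset P^1$ and $I\dn_\Omega AB$.
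Put
$$A'=\acl(M_0\cup\Cb(\Omega B/A)),\qquad B'=\acl(M_0\cup\Cb(\Omega A/B)),$$
so that $IB\dn_{A'}A$ and $IA\dn_{B'}B$.

\claim{1} $\tp(I/A'B')\vdash\tp(I/AB)$.

\pfclaim{1} Let $I_1\equiv_{A'B'}I$. Choose $\tilde A\equiv_{A'}A$ independent
from $II_1AB$ over $A'$. Then choose $\tilde B\equiv_{B'}B$ independent from
$II_1AB\tilde A$ over $B'$. By stationarity, both $I\tilde A\tilde B$ and
$I_1\tilde A\tilde B$ have the type of $IAB$. Since
$A\tilde A\dn_{M_0}B\tilde B$, two applications of Fact~\ref{f:l}(c) give
$\tilde A\tilde B\tv A\tilde AB\tilde B$. So $I\equiv_{AB}I_1$ by
Fact~\ref{f:l}(b). \eclaim{1}

We next enlarge graphs by a Kat\v etov construction \cite{KM}. For each finite
$u\subset G$, each one-point extension $e$ of $u$ and each $i<\o_1$, add a
vertex $(u,e,i)$ with just the edges that $e$ prescribes. Place it directly
above its predecessor in $u$, or below $G$ if it has none, and break ties
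lexicographically. Repeat this $\o$ times to get $G^*$. Every one-point
extension of a finite subset of $G^*$ is realized uncountably often. Moreover
$G\mapsto G^*$ is a functor preserving intersections and directed unions. So
$N(U)=M(U^*)$ has finite supports and satisfies $N(U)\dn_{N(U\cap V)}N(V)$.

\claim{2} Let $\rho\colon Z\to Z'$ be an isomorphism of countable subgraphs of
$G$, and let $D\subset N(Z)$ be countable. If $I'\subset N(G)$ is an element,
then $\rho(\tp(I'/D))$ is realized in $N(G)$. If $I'$ has size $\o_1$, the same
holds for an uncountable subset of $I'$.

\pfclaim{2} Take a countable $Z_0\subset Z^*$ with $D\subset M(Z_0)$. After
thinning, the elements of $I'$ lie in models $M(Y\cup Y_i)$, where
$Y,Y_i\subset G^*$ are finite and the $Y_i$ are disjoint from each other and
from $Y\cup Z_0$. Extend $\rho\rest(Y\cap Z_0)$ to an embedding of $Y$ in $G^*$,
and extend this separately to each $Y\cup Y_i$, always using new vertices
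outside $\rho(Z_0)$. By independence and stationarity, the union of the induced
maps with $\rho\rest M(Z_0)$ is elementary. \eclaim{2}

The left vertices of the graph $G_x$ are the nodes of $X$, and its right
vertices are the $x$-ladders. A node is adjacent to the ladders containing it.
Add $\k$ right vertices adjacent to all nodes and $\k$ left vertices adjacent to
all ladders, and call these \emph{universal}. Order the nodes as in
Theorem~\ref{thm:W1} and the ladders lexicographically, and put the four kinds
of vertices in a fixed order. Let $M_x=N(G_x)$. Suppose
$F\colon M_x\cong M_y$ and $\neg\,xEy$.

\claim{3} There is a countable $R\subset G_y$ such that, for all nodes $t$ and
$x$-ladders $v$, each of $F(A'_t)$ and $F(B'_v)$ is contained in $N(R\cup Y)$
for some finite $Y$.

\pfclaim{3} Choose $\k$ universal right vertices $v_j$ such that the sets
$F(B_{v_j})$ have countable supports $Z_j$ forming a $\Delta$-system. Do the
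same on the left. Let $R$ contain both roots and a support of $F(M_0)$.

Fix $t$ and a countable $Z$ with $F(A_t)\subset N(Z)$. The models
$M_{\{t,v_j\}}$ are independent over $A_t$. So there is $j$ with
$Z_j\cap Z\subset R$ and $F(M_{\{t,v_j\}})\dn_{F(A_t)}N(Z)$. Write $I,\Omega$
for their copies in $M_{\{t,v_j\}}$. Then $F(\Omega)\subset N(Y)$ for a finite
$Y$. This is clear in the first case. In the second, let $Y$ be the root of a
$\Delta$-system of supports of elements of $F(I)$, and use that $\Omega$ is
definable over each of two disjoint infinite subsets of $I$. Hence
$$F(\Cb(\Omega B_{v_j}/A_t))=\Cb(F(\Omega B_{v_j})/N(Z))
\subset N((Y\cup Z_j)\cap Z)\subset N(R\cup Y).$$
The argument for $B'_v$ is symmetric. \eclaim{3}

Choose finite sets $Y_\a$ with $F(A'_{0_\a})\subset N(R\cup Y_\a)$. Let $U_\a$
consist of the nodes in $Y_\a$ and the nodes of the ladders in $Y_\a$. On an
unbounded $W$ the sets $Y_\a\cup U_\a$ form a $\Delta$-system. Add its root to
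$R$, and remove $R$ from each $Y_\a$. Since $2^\o<\k$, we may also assume the
following for $\a,\b\in W$: the increasing bijection $Y_\a\to Y_\b$ preserves
the kinds of vertices, forms together with ${\rm id}_R$ an isomorphism of
graphs, and thereby carries $F(A'_{0_\a})$ to $F(A'_{0_\b})$ coordinatewise.

Apply Lemma~\ref{lem:ladder} with $U_{\a,n}=U_\a$. Pass to a subsequence along
which each coordinate of $Y_{\a_n}$ is monotone. Let $v$ be the $x$-ladder
$\{0_{\a_{2n}}\mid n<\o\}$, and let $F(B'_v)\subset N(R\cup Y)$ with $Y$ finite
and disjoint from $R$. For large $n$, the set $Y$ is disjoint from $Y_{\a_n}$
and has a fixed order relation to it. Also no node in one of these two sets lies
on a ladder in the other, by Lemma~\ref{lem:ladder} and the $\Delta$-system.

So for large $n$, the map that fixes $R\cup Y$ and sends $Y_{\a_{2n}}$ to
$Y_{\a_{2n+1}}$ is an isomorphism. Put $t=0_{\a_{2n}}$ and $t'=0_{\a_{2n+1}}$.
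As $tv$ is an edge, $M_y$ realizes the copy of $\tp(I/A'B')$ over
$F(A'_tB'_v)$. By Claim~2 it realizes the copy over $F(A'_{t'}B'_v)$. By
Claim~1, $M_x$ realizes the copy of $\tp(I/AB)$ over $A_{t'}B_v$. But $t'v$ is
not an edge.
\end{proof}

\begin{Thm}\label{thm:W2}
If (W2) fails, then $\ISO(\k,T)$ is $\Sii$-complete.
\end{Thm}
\begin{proof}
Take a countable pair $(A,B)$ witnessing the failure, and stretch the
indiscernible set to a set $I$ of size $\o_1$. It is still l-atomic. Let $P^0$
be l-constructible over $AB$, and $P^1$ over $ABI$. Suppose $tv$ is a non-edge
of $G$, and put $D=M(G\setminus\{t\})\cup M(G\setminus\{v\})$. By
Fact~\ref{f:s}, $A_tB_v\tv D$ and $M(G)$ is l-constructible over $D$. A
realization of the copy of $\tp(I/AB)$ is indiscernible over $D$, by
Fact~\ref{f:l}(b). So Lemma~\ref{lem:graph} applies once we prove the following.

\claim{1} An l-construction $(c_\xi)$ over a set $D$ contains no uncountable set
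$I$ indiscernible over $D$.

\pfclaim{1} Suppose it does. Let $D_\xi=D\cup\{c_\eta\mid\eta<\xi\}$, and let
$q_n$ be the global type of the first $n$ terms of a Morley sequence in the
average type of $I$. Call an $n$-tuple of distinct elements of $I$
\emph{$\d$-exceptional at $\xi$} if its $\d$-type over $D_\xi$ is not that of
$q_n$. Let $\zeta$ be the least stage at which, for some $n$ and $\d$, there are
infinitely many disjoint $\d$-exceptional $n$-tuples. It exists, and it is a
successor or has cofinality $\o$.

For $\xi<\zeta$, a countable set meets all tuples exceptional at $\xi$. So a
co-countable subset of $I$ is indiscernible over $D_\xi$. The same then holds at
$\zeta$, using stability if $\zeta$ is a successor. Thus a tuple from $I$
realizes $q_n\rest D_\zeta$. This type is l-isolated, so one formula of $q_n$
implies its $\d$-part. That formula holds for all but finitely many members of
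any disjoint family of $n$-tuples from $I$, contradicting the choice of $\zeta$.
\end{proof}

\begin{Thm}\label{thm:W3}
If (W3) fails, then $\ISO(\k,T)$ is $\Sii$-complete.
\end{Thm}
\begin{proof}
By Theorem~\ref{thm:W1} we may assume (W1). Fix the base $M_0$ of a countable
counterexample to (W3). Call a formula $\f(z,c)$ \emph{bad} if, for some
countable pair $(A,B)$ with base $M_0$, the tuple $c$ is from $AB$ and $\f$
belongs to an l-isolated, non-isolated type over $AB$. By (W1) and compactness
there is a bad $\f(z,c)$ that is minimal in the following sense:
\begin{itemize}
\item[$(*)$] if $c\subset c'$, $d\dn_{M_0}c'$, and $\chi(z,c',d)$ implies $\f$
and forks over $M_0c'$, then $\chi$ is not bad.
\end{itemize}
Let $(A^0,B)$ and $p\in S(A^0B)$ witness that $\f$ is bad. Build a countable
model $A=\bigcup_nA^n$ with $A\dn_{M_0}B$, where $A^{n+1}$ contains $A^n$ and
infinitely many copies of $A^n$ and of $B$, independent over $M_0$ from each
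other and from $A^nB$. By Fact~\ref{f:l}, $p$ implies a complete l-isolated type
over $AB$. By compactness that type is not isolated.

Let $I$ realize $p$, and let $P^1$ be countable and l-constructible over $ABI$.
The l-isolated types over a countable set are comeagre, so the omitting types
argument gives a countable l-constructible model $P^0$ over $AB$ that omits $p$.

\claim{1} Let $Y\supset AB$ be a model omitting $p$, and let $D\dn_{M_0}Y$ be a
copy of $A$ or of $B$. Then no consistent formula over $YD$ implies $p$.

\pfclaim{1} Suppose $\theta(z,a,e)$ does, with $a\in Y$ and $e\in D$. In $A$
there are realizations $e_k$, $k<\o$, of $\tp(e/M_0)$, independent over $M_0$
from each other and from $A^0B$. By (W1) we have $a\dn_{A^0Be_{<k}}e_k$ for some
$k$. Then $e_k$ and $e$ have the same type over $aA^0B$. So $\theta(z,a,e_k)$ is
a consistent formula over $Y$ implying $p$, a contradiction. \eclaim{1}

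Let $tv$ be a non-edge of $G$, and identify $A_t,B_v,M_{\{t,v\}}$ with
$A,B,P^0$. For finite $U\subset G\setminus\{t,v\}$, the model
$M(U\cup\{t,v\})$ is l-atomic over $P^0M(U)$ by Fact~\ref{f:s}(c). So
Lemma~\ref{lem:graph} applies once we prove the following.

\claim{2} No l-isolated type over $P^0M(U)$ extends $p$.

\pfclaim{2} We use induction on $|U|$, the case $U=\es$ being clear. Suppose $a$
realizes $p$ and is l-isolated over $P^0M(U)$. Let
$V=\bigcup_{w\in U}M_{\{w\}}$. Since $M(U)$ is l-atomic over $V$, the element
$a$ is l-isolated over $P^0V$. Since $a\notin P^0$, domination gives
$a\ndn_{P^0}V$. So $a$ satisfies a formula $\chi(z,c',d)$ as in $(*)$, with $c'$
from $P^0$ and $d$ from $V$. This formula is not bad. Hence the type of $a$ over
the pair $(P^0,M(U))$ is isolated, say by $\psi$.

Take $w\in U$ and a countable l-constructible model $Y$ over
$P^0M(U\setminus\{w\})$. By induction $Y$ omits $p$. By domination
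$Y\dn_{M(U\setminus\{w\})}M(U)$, so $(Y,M_{\{w\}})$ is a pair with base $M_0$.
Let $a'$ satisfy $\psi$ and be l-isolated over $YM(U)$. As $M(U)$ is l-atomic
over $YM_{\{w\}}$, the type of $a'$ over $YM_{\{w\}}$ is l-isolated. It contains
$\chi$, so it is isolated. It also extends $p$, which contradicts Claim~1.
\end{proof}

\section{The Isomorphism Relation of a Weakly Classifiable Theory}

From now until Theorem~\ref{thm:game}, $T$ is weakly classifiable.

\begin{Lemma}\label{lem:ndop}
Let $P\supset AB$ be a model that is l-atomic over a pair $(A,B)$, and let $r$
have weight one.

(a) If $(C,C')$ is a pair with base $N$, $r\np C$ and $r\np C'$, then $r\np N$.

(b) Every non-algebraic type over $P$ is non-orthogonal to $A$ or to $B$.

(c) If $r\perp A$ and $r\perp B$, then $r\perp P$.
\end{Lemma}
\begin{proof}
(a) Let $r'$ be a $C$-conjugate of $r$ whose domain is independent over $C$ from
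$C'$ and the domain of $r$. By Fact~\ref{f:o}(b) and (d), $r'\np r$ and so
$r'\np C'$. By Fact~\ref{f:o}(a), $r'\np N$. Hence $r\np N$.

For (b) and (c) let $\nu=|P|$. Add predicates for $A$, $B$ and their base $M_0$
to $P$, and take a $\nu^+$-saturated elementary extension. We get a pair
$(A^*,B^*)$ with base $M_0^*$ such that $AB\tv A^*B^*$, $A^*\dn_AB$ and
$B^*\dn_BA$. So $P\dn_{AB}A^*B^*$, $A^*\dn_AP$ and $B^*\dn_BP$. Moreover:
\begin{itemize}
\item[$(\dagger)$] if $D\subset A^*B^*$, $|D|\le\nu$ and
$\tp(c/D)\vdash\tp(c/A^*B^*)$, then for each $\d$ one formula of $\tp(c/D)$
decides all instances of $\d$ over $A^*B^*$.
\end{itemize}
Otherwise, by saturation, a single instance would be left undecided by every
formula of $\tp(c/D)$.

(b) Suppose a non-algebraic $q\in S(P)$ is orthogonal to $A$ and $B$, and let
$I$ be any infinite Morley sequence in $q$. Then $I\dn_PA^*$. Also
$q\perp B^*$ and $B^*\dn_{M_0^*B}PA^*$, so $I\dn_{PA^*}B^*$. Thus $\tp(PI/AB)$
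has a unique extension to $A^*B^*$. By $(\dagger)$, $I$ is l-atomic over $AB$,
contradicting (W2).

(c) By \cite[IV.2--3]{Sh} there is a $\nu^+$-saturated model
$P^*\supset PA^*B^*$ in which the type of each element over $PA^*B^*$ is implied
by its restriction to a set of size $\nu$. By $(\dagger)$, $P^*$ is l-atomic
over $A^*B^*$. Some $P$-conjugate $r'$ of $r$ is based on $P^*$. By (b) we may
assume $r'\np A^*$. If $r\np P$, then $r'\np P$, and (a) gives $r'\np A$, that
is, $r\np A$.
\end{proof}

Write $N\subset_aP$ if $N\subset P$ and every type over a countable subset of
$N$ that is realized in $P$ is realized in $N$. The next lemma is the main use
of (W1).

\begin{Lemma}\label{lem:three}
Let $(P_0,N)$ be a pair with a countable base $A$. Suppose that the type of any
$m\in P_0$ over any countable subset of $N$ is realized in $N$. Let
$Q\supset P_0N$ be a model l-atomic over $P_0N$, and let $Q'\supset Q$ be a
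model with $\tp(Q'/Q)\np N$. Then there is a model $N'$ with
$N\subsetneq N'\subset Q'$ and $N'\dn_NQ$.
\end{Lemma}
\begin{proof}
Let $N\subset B\subset Q'$ with $B\dn_NP_0$, so that $P_0\dn_AB$. Call a set
$Z\subset Q'$ \emph{flexible over $B$} if the following holds for all
$\theta(z,w)$ over $B$ and $m\in P_0$. If $\theta(z,m)$ has a solution in $Z$,
then for some countable $A_1\subset N$ so does $\theta(z,m_1)$, for every
$m_1\in N$ with $m_1\equiv_{A_1}m$.

\claim{1} If $Z$ is flexible over $B$, then every formula over $B$ with a
solution in $Z$ has a solution $c\in Z$ with $Bc\dn_NP_0$.

\pfclaim{1} Suppose $\f_0$ is a counterexample. Let $\f_n\vdash\f_0$ be over $B$
with a solution in $Z$. This solution forks with $P_0$ over $B$, so it satisfies
some $\theta(z,m)\vdash\f_n$, $m\in P_0$, that forks over $B$. Choose a
countable $B_n\subset B$ containing $A$, all earlier choices and the other
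parameters of $\theta$. We can arrange that $A_1=B_n\cap N$ is a model as in the
definition of flexibility and that $B_n\dn_{A_1}N$. Take $m_n\in N$ with
$m_n\equiv_{A_1}m$. By stationarity $m_n\equiv_{B_n}m$. So
$\f_{n+1}=\theta(z,m_n)$ has a solution in $Z$, it forks over $B_n$, and
$m_n\dn_AB_n$. A common solution of all $\f_n$ gives a free forking chain over
$A$. \eclaim{1}

Let $Q^+$ be a maximal set with $Q\subset Q^+\subset Q'$ and
$\tp(Q^+/Q)\perp N$. It is algebraically closed and differs from $Q'$.

\claim{2} $Q'\setminus Q^+$ is flexible over $N$.

\pfclaim{2} Let $c\in Q'\setminus Q^+$ satisfy $\theta(z,m)$. By maximality,
$r=\tp(cu/Q)\np N$ for some $u\in Q^+$. Choose a countable model $Q_0\subset Q$
containing the parameters of $\theta(z,m)$, such that $r$ is based on $Q_0$, the
set $A_1=Q_0\cap N$ is a model, and $Q_0\dn_{A_1}N$. Then $r\np A_1$.

Given $m_1\in N$ with $m_1\equiv_{A_1}m$, choose
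$Q_1c_1u_1m_1\equiv_{A_1}Q_0cum$ with $Q_1u_1\dn_{A_1m_1}Q'$. Then
$Q_1u_1\dn_NQ'$ and $Q_1\dn_{A_1}Q_0$. By Fact~\ref{f:o}(b),
$r\np\tp(c_1u_1/Q_1)$. On the other hand $\tp(u_1/Q_1)$ is orthogonal to $A_1$,
hence to $Q_0$, hence to $r$. So $q=\stp(c_1/Q_1u_1)$ is non-orthogonal to $r$.
By Fact~\ref{f:o}(a), $q\perp\tp(Q^+/Q)$.

Take a sufficiently saturated model $Q^*\supset QQ_1u_1$ with $Q^*\dn_QQ'$. Some
realization $c'$ of the non-forking extension of $q$ to $Q^*$ forks with $cu$
over $Q^*$, while $c'\dn_{Q^*}Q^+$. It follows that $c\ndn_{Q^+}c'Q^*$. So there
are $e\in Q^*$ and a formula $\psi$ over $Q^+$ such that $c'$ satisfies
$$\theta(z,m_1)\wedge\psi(c,z,e)\wedge\neg d_\psi(z,e),$$
where $d_\psi$ is the $\psi$-definition of $\tp(c/Q^+)$. As $\tp(e/Q')$ is
finitely satisfiable in $Q$, this formula stays consistent when $e$ is replaced
by a suitable element of $Q$. It then has a solution $c''\in Q'$. We have
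$c\ndn_{Q^+}c''$, so $c''\notin Q^+$. \eclaim{2}

By the two claims there is $c\in Q'\setminus N$ with $c\dn_NP_0$. Let $N'$ be
maximal with $Nc\subset N'\subset Q'$ and $N'\dn_NP_0$. The set $Q'$ is flexible
over $N'$: choose $A_1$ so that $m$ and the parameters of $\theta$ are
independent from $N$ over $A_1$, and use stationarity. By Claim~1, $N'$ is a
model. By domination $N'\dn_NQ$.
\end{proof}

\begin{Lemma}\label{lem:min}
Let $(A,B)$ be a countable pair, and let $Y\supset AB$ be a countable model
l-atomic over $AB$.

(a) If $c\notin Y$, there is a countable model $A'\supset A$ with $A'\dn_AY$ and
$c\ndn_YA'$, or there is such a model for $B$ in place of $A$.

(b) No proper extension of $Y$ is l-atomic over $AB$.

(c) There are no $c$ and countable sets $AB\subset C_0\subset C_1\subset\cdots$,
l-atomic over $AB$, with $c\ndn_{C_n}C_{n+1}$ for all $n$.
\end{Lemma}
\begin{proof}
(a) By Lemma~\ref{lem:ndop}(b) we may assume $\tp(c/Y)\np A$. Let $P_1$ be an
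l-constructible model over $Yc$, and let $N\supset A$ be $\o_1$-saturated with
$N\dn_AP_1$. Let $Q$ be an l-constructible model over $YN$, and $Q'$ one over
$P_1Q$. Then $c\dn_YQ$, and $Q'$ is l-atomic over $P_1N$. Lemma~\ref{lem:three}
gives $N'$ with $N\subsetneq N'\subset Q'$ and $N'\dn_AY$. If $c\dn_YN'$, then
domination gives $N'\dn_AP_1$ and then $N'\dn_NQ'$, which is absurd. So a
countable submodel of $N'$ serves as $A'$.

(b) If $Yc$ is l-atomic over $AB$, then $A'\dn_AY$ implies $A'\dn_AYc$ by
domination, and likewise for $B$. Now use (a).

(c) Suppose there are, and fix $n$. Take a countable l-constructible model $Y_n$
over $C_n$ with $Y_n\dn_{C_n}C_{n+1}$. As long as $C_{n+1}$ is not contained in
the current model, use (a) to extend one side of the pair, and then extend the
model l-constructibly. Take unions at limits. Each step makes $C_{n+1}$ fork, so
the process stops at a countable stage. We get a pair $(A_n,B_n)$ with the
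original base, extending $(A,B)$, such that $C_{n+1}$ is l-atomic over
$Y_nA_nB_n$. By domination, $A_n\dn_AY_n$ and $B_n\dn_BY_nA_n$.

Put $\Gamma_n=Y_nA_nB_nC_{n+1}$, $D_n=C_n\cup\bigcup_{k<n}\Gamma_k$ and
$C_\o=\bigcup_nC_n$. Place $\Gamma_n$ so that $\Gamma_n\dn_{C_{n+1}}cC_\o D_n$.
By induction $D_n\dn_{C_n}cC_\o\Gamma_n$. Since $c\dn_{C_n}Y_n$, we have
$c\ndn_{Y_n}C_{n+1}$, and so $c\ndn_{Y_n}A_nB_n$ by domination. Therefore
$$c\ndn_{D_nY_n}A_n\qquad\text{or}\qquad c\ndn_{D_nY_nA_n}B_n,$$
where $A_n\dn_AD_nY_n$ and $B_n\dn_BD_nY_nA_n$. One alternative holds for
infinitely many $n$. This gives a free forking chain over $A$ or over $B$.
\end{proof}

\begin{Thm}\label{thm:prime}
There is a constructible model over every pair.
\end{Thm}
\begin{proof}
Let $J$ be a finite set containing two fixed indices $a,b$. A
\emph{$J$-system} is a stable system $(M_s)_{s\subsetneq J}$ in which $M_s$ is
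l-atomic over $\bd_s$ whenever $a,b\in s$. Its union $\bd_J$ is l-atomic over
the pair $(M_{J\setminus\{a\}},M_{J\setminus\{b\}})$, by Fact~\ref{f:s}(c).

\claim{1} For a countable $J$-system, every l-isolated type over $\bd_J$ is
isolated.

\pfclaim{1} We use induction on $|J|$. For $|J|=2$ this is (W3). Otherwise it
suffices to show that the isolated types are dense. Indeed, an l-isolated
element lies in a countable l-atomic model over $\bd_J$. That model then
contains an atomic one, and the two coincide by Lemma~\ref{lem:min}(b).

Fix $i\in J\setminus\{a,b\}$. Put $K=J\setminus\{i\}$, $P=M_K$ and
$D=\bigcup_{s\subsetneq K}M_{s\cup\{i\}}$. Then $\bd_J=DP$, $\bd_K\subset D$ and
$D\dn_{\bd_K}P$. By Lemma~\ref{lem:min}(c) and compactness, any consistent
formula over $DP$ is implied by a consistent formula $\f$ over some $De$,
$e\in P$, such that no type over $DP$ containing $\f$ forks over $De$. Let $c$
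satisfy $\f$ and be l-isolated over $DP$. We show that $c$ is isolated over $DP$.

Let $M_J$ be a countable l-constructible model over $DPc$. For a new index $i'$,
let $(M_{s\cup\{i'\}})_{s\subset K}$, $D'$, $c'$ be a copy over $P$ of
$(M_{s\cup\{i\}})_{s\subset K}$, $D$, $c$, independent from the original over
$P$. For $s\subsetneq K$, in order of size, let $M_{s\cup\{i,i'\}}$ be countable
and l-constructible over $\bd_{s\cup\{i,i'\}}$. By Fact~\ref{f:s}, all these
models form a stable system, and $(M_{s\cup\{i,i'\}})_{s\subsetneq K}$ is a
$K$-system. Its union $\tilde D$ contains $DD'$. The same fact shows that
$Pcc'$ is l-atomic over $\tilde D$ and that
$\tp(c/DP)\vdash\tp(c/\tilde DPc')$.

By induction, $\tp(cc'e/\tilde D)$ is isolated by a formula $\psi$. Choose
$\f'\in\tp(c/DP)$ implying $\psi(z,c',e)$, and let $c_1$ satisfy $\f\wedge\f'$.
Then $c_1c'e\equiv_{\tilde D}cc'e$. The tuples $cD$ and $c'D'$ have the same
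strong type over $\bd_Ke$, and this is expressed by formulas in
$\tp(cc'e/\tilde D)$. So $c_1D$ has this strong type too. By the choice of $\f$,
both $cD$ and $c_1D$ are independent from $P$ over $\bd_Ke$. Hence
$c_1\equiv_{DP}c$, and $\f\wedge\f'$ isolates $\tp(c/DP)$. \eclaim{1}

Call a $J$-system \emph{constructible} if $M_s$ is constructible over $\bd_s$
whenever $a,b\in s$. We show, by induction on $\mu$ and for all $J$ at once,
that there is a constructible model over the union of any such system of size
$\mu$. The case $J=\{a,b\}$ is the theorem, and the case $\mu=\o$ follows from
Claim~1.

For $\mu>\o$ take a continuous chain $(H_\xi)_{\xi<\mu}$ of elementary submodels
of a large $H(\chi)$. Let each have size less than $\mu$ and contain the system
and its constructions, and let their union cover $\bd_J$. Denote intersection
with $H_\xi$ by a superscript $\xi$. Each $(M_s^\xi)_s$ is a constructible
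$J$-system, and $\bd_J^\xi\tv\bd_J$. We build a continuous chain of models
$Y^\xi$ constructible over $\bd^\xi_J$, starting from the induction hypothesis.

Given $Y^\xi$, take a new index $j$. Assign $M_s^\xi$ to $s$ and $M_s^{\xi+1}$
to $s\cup\{j\}$, for $s\subsetneq J$, and assign $Y^\xi$ to $J$. To see that
this system is stable, let $U=\bigcup_{s\not\subset t}M_t$. Elementarity gives
$$M_s^{\xi+1}\dn_{\bd_s^{\xi+1}}U^{\xi+1}\qquad\text{and}\qquad
\bd_J^\xi\dn_{M_s^\xi U^\xi}M_sU.$$
Hence $M_s^{\xi+1}$ is independent from $\bd^\xi_JU^{\xi+1}$ over
$M_s^\xi\bd_s^{\xi+1}$. Also $Y^\xi\dn_{\bd_J^\xi}\bd_J$, so Fact~\ref{f:s}(a)
applies. The system is constructible, because for $a,b\in s$ the set $M^\xi_s$
is closed in the construction of $M^{\xi+1}_s$ over $\bd_s^{\xi+1}$. By
induction there is a constructible model $Y^{\xi+1}$ over $Y^\xi\bd_J^{\xi+1}$.
By Fact~\ref{f:l}(b), these constructions concatenate at limit stages and at the
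end.
\end{proof}

An \emph{independent tree} is an increasing family of models $(N_s)_{s\in S}$
indexed by a rooted tree, with the following property. Put
$N_s^-=\bigcup_{t<s}N_t$. In some well-ordering of $S$ extending the tree order,
each $N_s$ other than the root is independent over $N_s^-$ from the earlier
models. Put $N[U]=\bigcup_{s\in U}N_s$. The forking calculus gives
$N[U]\dn_{N[U\cap V]}N[V]$ for all subtrees $U,V$. There is a constructible
model over $N[S]$: attach the $N_s$ one at a time, using
Theorem~\ref{thm:prime} and Fact~\ref{f:l}.

\begin{Lemma}\label{lem:branch}
Let $P$ be a constructible model over an independent tree $(N_s)_{s\in S}$.
Every non-algebraic type over $P$ is non-orthogonal to $N[b]$ for some chain
$b\subset S$.
\end{Lemma}
\begin{proof}
Otherwise, by Fact~\ref{f:o}(d), there is a type $r$ of weight one with
$r\np P$ and $r\perp N[b]$ for all chains $b$. Let $S_s$ be the subtree of nodes
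comparable with $s$. Call $s$ \emph{active} if $r$ is non-orthogonal to some
constructible model over $N[S_s]$. The root is active. If $s,t$ are
incomparable, then $S_s\cap S_t$ is a chain, and by domination any two such
models are independent over $N[S_s\cap S_t]$. By Lemma~\ref{lem:ndop}(a), the
active nodes therefore generate a downward closed chain $b$.

List the minimal nodes outside $b$ as $(s_\xi)$. Let $C_\xi$ be a constructible
model over $N[S_{s_\xi}]$, and let $D_\xi$ be one over the pair $(C_\xi,N[b])$.
Put $P_0=N[b]$, let $P_{\xi+1}$ be constructible over $P_\xi D_\xi$, and take
unions at limits. Here $(P_\xi,D_\xi)$ is a pair with base $N[b]$, by
domination. The last model contains $N[S]$. As $P$ is prime, we may move these
models by an automorphism over $N[S]$ so that the last one contains $P$.

Since $s_\xi$ is not active, $r\perp C_\xi$. So $r\perp D_\xi$ by
Lemma~\ref{lem:ndop}(c). We show by induction that $r\perp P_\xi$, which gives a
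contradiction. The successor step is Lemma~\ref{lem:ndop}(c) again. For the limit
step, note that $c\ndn_{P_\zeta}P_{\zeta+1}$ implies $c\ndn_{P_\zeta}D_\zeta$ by
domination. By (W1) over $N[b]$, this happens for only finitely many $\zeta$. So
at a limit $\xi$ every type over $P_\xi$ is based on an earlier $P_\zeta$.
\end{proof}

From now on $\k=\l^+$ and $\l^{<\l}=\l>\o$.

\begin{Def}\label{def:dec}
Let $M$ be the union of a continuous chain $(M_\a)_{\a<\k}$ of models of size at
most $\l$, with $M_0\subset_aM$ and $M_{\a+1}\subset_aM$. Let $S$ be the tree of
countable closed subsets of $\k$ ordered by end extension, and let
$S_\a=\{s\in S\mid s\subset\a\}$. A \emph{decomposition} is a family
$(N_s)_{s\in S}$ with $N_\es=M_0$ such that, for $\max s=\a$, the model $N_s$ is
maximal among the models $N$ satisfying:
\begin{enumerate}
\item $N_s^-\subset N\subset M_{\a+1}$ and $N\dn_{N_s^-}M_\a$;
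\item $\tp(N/N_s^-)\perp N_t$ for every $t<s$ that is not the immediate
predecessor of $s$.
\end{enumerate}
Decompositions exist by Zorn's lemma.
\end{Def}

\begin{Thm}\label{thm:dec}
Every decomposition is an independent tree, and $M$ is constructible over it.
Moreover, the models $N_s$ with $\max s=\a$ are independent over $M_\a$, and
every submodel of $M_{\a+1}$ that is constructible over their union with $M_\a$
equals $M_{\a+1}$.
\end{Thm}
\begin{proof}
We show by induction on $\a$ that $(N_s)_{s\in S_\a}$ is an independent tree,
that $M_\a$ is constructible over it, and that $N_s\subset_aM$ for $s\in S_\a$.
Limit steps follow from Fact~\ref{f:l}(b). For the step to $\a+1$, call $s$
\emph{new} if $\max s=\a$.

Since nodes are closed sets, any two incomparable nodes have a largest common
predecessor. Let $t$ be this node for distinct new $s,s'$. It is not the
immediate predecessor of both, say not of $s$. Then $\tp(N_s/N_s^-)\perp N_t$
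and $N_s^-\dn_{N_t}N^-_{s'}$. So $\tp(N_s/M_\a)\perp\tp(N_{s'}/M_\a)$. By
Fact~\ref{f:o}(c) the new models are independent over $M_\a$, and we have an
independent tree on $S_{\a+1}$. Let $P\subset M_{\a+1}$ be any constructible
model over $M_\a$ and the new models. Such a model exists, and it is
constructible over $N[S_{\a+1}]$.

\claim{1} $N_s\subset_aP$ for every new $s$.

\pfclaim{1} Let $m\in P$, and let $A_1\subset N_s$ be countable. The type of $m$
over $N[S_{\a+1}]$ is isolated by a formula $\f(z,n,e)$, where $n\in N_s$ and
$e$ comes from finitely many nodes other than $s$. For some $t<s$ we have
$e\dn_{N_t}N_s$. Choose a countable model $A_2\subset N_t$ with
$enA_1\dn_{A_2}N_t$. As $N_t\subset_aM$, there is $e_1\in N_t$ with
$e_1\equiv_{A_2}e$. Then $e_1\equiv_{nA_1}e$ by stationarity. So $\f(z,n,e_1)$
is a consistent formula over $N_s$ that implies $\tp(m/A_1)$. \eclaim{1}

Suppose $P\ne M_{\a+1}$, and let $q=\tp(M_{\a+1}/P)$. By Lemma~\ref{lem:branch},
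$q\np N[b]$ for some chain $b$. Types are based on countable sets, so we may take
$b$ countable. Then $b$ is bounded by a new node. Let $s_0\in S_{\a+1}$ be
minimal with $q\np N_{s_0}$, and put $s=s_0\cup\{\a\}$. Then $s$ is new,
$q\np N_s$, and $q\perp N_t$ for all $t$ as in Definition~\ref{def:dec}(2).

Choose $c\in M_{\a+1}$ with $\tp(c/P)\np N_s$. Choose countable models
$A\subset P_0\subset P_1$ with $A\subset N_s$, $P_0\subset P$,
$c\in P_1\subset M_{\a+1}$, $P_0\dn_AN_s$ and $P_1\dn_{P_0}P$. By
Theorem~\ref{thm:prime} there are constructible models $Q\subset P$ over
$P_0N_s$ and $Q'\subset M_{\a+1}$ over $P_1Q$. By domination $Q'\dn_QP$. By
Claim~1 and Lemma~\ref{lem:three} there is a model $N'$ with
$N_s\subsetneq N'\subset Q'$ and $N'\dn_{N_s}Q$.

Hence $N'\dn_{N_s}P$, so $N'$ satisfies Definition~\ref{def:dec}(1). Also
$\tp(N'/N_s)$ is parallel to a restriction of $q$, so $N'$ satisfies
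Definition~\ref{def:dec}(2) by Fact~\ref{f:o}(c). This contradicts the
maximality of $N_s$. Thus $P=M_{\a+1}$, and Claim~1 gives $N_s\subset_aM$ for
new $s$.
\end{proof}

For models $M,M'$ with domain $\k$, consider the following
Ehrenfeucht--Fra\"iss\'e game of length $\l\cdot\o_1$. In each round $\PlOne$
plays an ordinal $\b<\k$. Then $\PlTwo$ extends her earlier moves to a partial
isomorphism of size less than $\k$ whose domain and range include $\b$ as a
subset. She wins if she can always move.

\begin{Thm}\label{thm:game}
Models $M,M'$ of $T$ with domain $\k$ are isomorphic if and only if $\PlTwo$ has
a winning strategy in this game. Hence $\ISO(\k,T)$ is $\Borel^*$.
\end{Thm}
\begin{proof}
The game has length less than $\k$, there are $\k$ possible moves in each round,
and the winning condition for each play is Borel in $(M,M')$. So the second
statement follows from the first. For the non-trivial direction of the first,
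let $\sigma$ be a winning strategy.

For each limit $\d<\k$ fix a cofinal sequence $c_\d$ of length $\cf(\d)$. A
\emph{history below $\g$} is a sequence of moves of $\PlOne$ consisting of
countably many blocks $c_\d$ with $\d\le\g$, followed by fewer than $\l$
ordinals below $\g$. There are at most $\l^{<\l}=\l$ of these. So there is a
club of limit ordinals $\d$ such that $\sigma$ answers every history below any
$\g<\d$ inside $\d\times\d$. For such $\d$, playing $c_\d$ after countably many
blocks bounded below $\d$ produces an isomorphism $M\rest\d\to M'\rest\d$.
Choose a continuous increasing sequence $(\d_\a)_{\a<\k}$ in this club such that
$M_\a=M\rest\d_\a$ and $M'_\a=M'\rest\d_\a$ are chains as in
Definition~\ref{def:dec}. This is possible because $\l^\o=\l$.

For $s\in S$ let $\PlOne$ play, in increasing order, the blocks $c_{\d_\b}$ for
the isolated points $\b$ of $\{0\}\cup s\cup\{\a+1\mid\a\in s\}$. Let $g_s$ be
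the union of the answers of $\sigma$. Then $g_\es\colon M_0\cong M'_0$, and
$t<s$ implies $g_t\subset g_s$. If $\max s=\a$, then
$g_s\colon M_{\a+1}\cong M'_{\a+1}$ and $g_s(M_\a)=M'_\a$.

Let $(N_s)$ be a decomposition of $M$, and put $N'_s=g_s(N_s)$. The conditions
on $N_s$ in Definition~\ref{def:dec} mention only $M_\a$, $M_{\a+1}$ and the
$N_t$ with $t<s$. They are preserved by $g_s$, so $(N'_s)$ is a decomposition of
$M'$.

We build increasing isomorphisms $f_\a\colon M_\a\to M'_\a$ extending
$g_s\rest N_s$ for all $s\in S_\a$. Start with $g_\es$ and take unions at
limits. Given $f_\a$, its union with the maps $g_s\rest N_s$, $\max s=\a$, is
elementary, by independence and stationarity. By Theorem~\ref{thm:dec},
$M_{\a+1}$ is constructible over the domain of this map. So the map extends to an
elementary embedding $f_{\a+1}\colon M_{\a+1}\to M'_{\a+1}$. Its image is
constructible over $M'_\a$ and the new models $N'_s$. By Theorem~\ref{thm:dec}
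applied to $M'$, the image is $M'_{\a+1}$. Finally $\bigcup_\a f_\a$ is an
isomorphism.
\end{proof}

\begin{Fact}[\cite{HK2}]\label{f:force}
If $\k^{<\k}=\k>\o$ and $2^\k=\k^+$, then some $<\!\k$-closed $\k^+$-c.c.\
forcing makes the isomorphism relation of dense linear orders of size $\k$ fail
to be $\Borel^*$.
\end{Fact}

\begin{Cor}\label{cor:main}
Suppose $\k=\l^+=2^\l$, $\l^{<\l}=\l>\o$ and $2^\k=\k^+$. The following are
equivalent for a complete countable theory $T$.
\begin{enumerate}
\item $T$ is not weakly classifiable.
\item $\ISO(\k,T)$ is $\Sii$-complete in every extension by a $<\!\k$-closed
$\k^+$-c.c.\ forcing.
\item $\ISO(\k,T)$ is $\Sii$-complete in the extension of Fact~\ref{f:force}.
\item $\ISO(\k,T)$ is not $\Borel^*$ in some extension by a $<\!\k$-closed
$\k^+$-c.c.\ forcing.
\end{enumerate}
\end{Cor}
\begin{proof}
Such forcings preserve $\k=\l^+=2^\l$ and $\l^{<\l}=\l$, and they do not change
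whether $T$ is weakly classifiable. So (1) implies (2) by Theorems
\ref{thm:unstable}, \ref{thm:W1}, \ref{thm:W2} and \ref{thm:W3}. Clearly (2)
implies (3). Since $\Borel^*$ is closed under Borel preimages, (3) implies (4)
by Fact~\ref{f:force}. Finally (4) implies (1) by Theorem~\ref{thm:game}.
\end{proof}

\end{document}
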